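\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{rem}{Remark}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\pr}{\mathsf p}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The holomorphic Cauchy problem for the extended $q$-deformed KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the values of $q$ for which the extended $q$-deformed KP hierarchy of Lin, Liu and Zeng has a holomorphic solution for all holomorphic Cauchy data. This happens exactly when $|q|=1$ and $q\ne1$, roots of unity included. The solution is then given by a Fredholm equation and is meromorphic for all complex values of the KP times. The same question is settled for both reductions, where two different small divisor conditions turn out to be necessary and sufficient. In particular, the $q$-deformed KdV and Yajima--Oikawa equations are solvable for all holomorphic data at some values of $q$ where the $q$-exponential diverges.
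\end{abstract}

\section{Introduction}

Writing a Lax operator in terms of the Jackson derivative $\p_q$ leads to the $q$-deformed Gelfand--Dickey and KP ($q$-KP) hierarchies \cite{Zhang,Frenkel}. Their tau functions, symmetries and determinant solutions have been studied in detail \cite{AHvM,Iliev,Tu,HLC}. These constructions are algebraic, and the solutions are built from the $q$-exponential $e_q$ or from shifted classical tau functions.

Lin, Liu and Zeng \cite{LLZ} coupled the $q$-KP hierarchy to self-consistent sources. They added a flow generated by eigenfunctions and adjoint eigenfunctions, proved that it has a zero curvature representation together with each KP flow, and derived two reductions. Lin, Peng and Ma\~nas \cite{LPM} then found $q$-Wronskian solutions, and asked whether there are solutions which do not survive the classical limit. For related equations with sources, bilinear identities and binary Darboux transformations are given in \cite{LLZ2,DL,CDM}. These works do not decide whether the flows can be integrated, as functions, from general data.

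For $q=1$ they cannot. The KP hierarchy is always formally solvable \cite{Mulase,MR}, but the power series solutions of the KdV and KP equations can diverge for holomorphic data \cite{JPS}. Special classes of solutions converge and continue meromorphically \cite{SW,Domrin}. For $q$-difference equations in one variable with $|q|=1$, convergence is known to depend on small divisors \cite{HL,Bez,DV}. We know of no convergence theorem for general data of the $q$-deformed hierarchies, even without sources.

In this paper we prove such theorems, under conditions on $q$ which are also necessary. Consider
\begin{gather}
\inf_{m\ge1}|1-q^m|^{1/m}>0, \tag{H}\\
\inf_{m\ge1}|1+q^m+\dots+q^{(k-1)m}|^{1/m}>0. \tag{H$_k$}
\end{gather}
Both hold when $|q|\neq1$, and (H) implies every (H$_k$). The results are as follows.
\begin{center}\small
\begin{tabular}{l|l}
System & Solvable for all holomorphic data iff\\ \hline
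extended $q$-KP hierarchy & $|q|=1$, $q\ne1$\\
its $n$-reduction ($q$ not a root of unity) & (H)\\
its $k$-constrained hierarchy & $|q|=1$, $q\ne1$ and (H$_k$)\\
order $k$ $q$-Gelfand--Dickey ($q\ne1$, no sources) & (H$_k$)
\end{tabular}
\end{center}
In the last three rows the Lax operator has the usual normalization, the $q$-analogue of a vanishing subleading coefficient.

The proofs rest on two ideas. First, we dress the initial Lax operator instead of $\p_q$. This avoids $e_q$ and turns the Sato equation into an ordinary differential equation in a Banach space. Second, we compute roots of Lax operators by polynomial interpolation at the points $q^m$, in such a way that the divisors $1-q^m$ cancel. The continuation in time adapts the factorization of \cite{Mulase} and the determinant of \cite{SW}.

Section 2 treats the extended hierarchy. Section 3 treats the two reductions and gives examples separating the conditions above. Section 4 contains the conclusions.

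\section{Cauchy problem for the extended $q$-deformed KP hierarchy}

We first recall the hierarchy and solve it formally, and then decide when the formal solution converges.

Let $q\in\C\setminus\{0\}$, $(m)_q=(q^m-1)/(q-1)$, $(m)_1=m$, and $(m)_q!=(1)_q\cdots(m)_q$. On power series in $x$ put $\theta(x^m)=q^mx^m$ and $\p_q(x^m)=(m)_qx^{m-1}$. We abbreviate $\p_q$ to $\p$. A $q$-pseudo-differential operator ($q$-PDO) is a formal sum $P=\sum_{j\le d}p_j\p^j$ with power series coefficients, multiplied by the rule $\p f=\theta(f)\p+\p(f)$. We write $P_+$ and $P_-$ for the parts with $j\geq0$ and $j<0$, $\res P=p_{-1}$, and $P(f)$ for the action of a differential operator on a function. For such an operator $P^*=\sum(\p^*)^jp_j$, where $\p^*=-\p\theta^{-1}=-q^{-1}\p_{1/q}$, and \cite[Lemma 1 and its proof]{LLZ}
\begin{equation}\label{adj}
(P\phi\p^{-1})_-=P(\phi)\p^{-1},\qquad (\p^{-1}\psi P)_-=\p^{-1}P^*(\psi).
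\end{equation}

Fix $k\ge1$ and write $\tau=\tau_k$. With
$$L=\p+\sum_{j\ge0}u_j\p^{-j},\qquad B_n=(L^n)_+,\qquad M=\sum_{i=1}^N\phi_i\p^{-1}\psi_i,$$
the extended $q$-KP hierarchy is
\begin{subequations}\label{ext}
\begin{gather}
L_{t_n}=[B_n,L],\qquad \phi_{i,t_n}=B_n(\phi_i),\qquad \psi_{i,t_n}=-B_n^*(\psi_i),\label{ext-t}\\
L_\tau=[B_k+M,L].\label{ext-tau}
\end{gather}
\end{subequations}
By \cite[Proposition 1]{LLZ}, its solutions satisfy
\begin{equation}\label{zc}
B_{n,\tau}-(B_k+M)_{t_n}+[B_n,B_k+M]=0.
\end{equation}
No equation governs the $\tau$-dependence of the sources. The Cauchy data are therefore
\begin{equation}\label{data}
L|_{t=0,\tau=0}=L_0,\qquad \phi_i|_{t=0}=\phi_i^0(x,\tau),\qquad \psi_i|_{t=0}=\psi_i^0(x,\tau).
\end{equation}

\begin{lemm}\label{formal}
For every $q$, problem \eqref{ext}, \eqref{data} has a unique solution in formal power series in $x,\tau,t_1,t_2,\dots$.
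\end{lemm}
\begin{proof}
Equation \eqref{ext-tau} determines $L|_{t=0}$. The flows \eqref{ext-t} commute, by the Zakharov--Shabat equations for the $B_n$, and so they determine $L,\phi_i,\psi_i$. It remains to check \eqref{ext-tau} for all $t$. Both $L_\tau$ and $L_{t_k}$ solve the linear equations
$$X_{t_n}=[B_n,X]+\Big[\Big(\sum_{a+b=n-1}L^aXL^b\Big)_+,L\Big].$$
So does $X=[M,L]$. Indeed, \eqref{adj} gives $M_{t_n}=[B_n,M]_-$, hence $X_{t_n}=[B_n,X]+[[M,B_n]_+,L]$, and $[M,B_n]_+=[M,L^n]_+$. The solution $L_\tau-L_{t_k}-[M,L]$ vanishes at $t=0$, so it is zero.
\end{proof}

For $r,R>0$ let $\cS=\cS_{r,R}$ be the Banach space of series
$$P=\sum_{a\ge0,\ j\in\Z}p_{aj}x^a\p^j,\qquad \|P\|_{r,R}=\sum|p_{aj}|r^aR^j<\infty.$$
Let $\cS_\pm$ be the subspaces with $j\ge0$ and $j<0$, and $\cO_r$ the Banach algebra of the series with $j=0$. A $q$-PDO is \emph{convergent} if one of these norms is finite. Its norm stays finite when $r$ decreases or $R$ increases. The data \eqref{data} are \emph{holomorphic} if $L_0$ is convergent and the $\phi_i^0,\psi_i^0$ are holomorphic at the origin. Put $\kappa=2/|1-q|$.

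\begin{lemm}\label{bounded}
Let $|q|=1$, $q\ne1$ and $rR\ge2\kappa$.
\begin{enumerate}
\item[(i)] Left multiplications by $\p^{\pm1}$ are bounded on $\cS$. Left multiplication by $f\in\cO_r$ has norm at most $\|f\|$. Right multiplication by a $q$-PDO $P$ has norm at most $\|P\|_{2r,R}$. Left and right multiplications commute.
\item[(ii)] Products of convergent $q$-PDOs are convergent, and so is the inverse of a convergent $S=1+O(\p^{-1})$. These operations locally preserve holomorphic dependence on parameters.
\item[(iii)] Let $\|L_0\|_{2r,R}<\infty$ and $B_n[S]=(SL_0^nS^{-1})_+$. Then the coefficients of $B_n[S]$ and the operator
$$X_n(S)=-(SL_0^nS^{-1})_-S=B_n[S]S-SL_0^n$$
are holomorphic functions of $S\in1+\cS_-$, with values in $\cO_r$ and $\cS_-$ respectively.
\end{enumerate}
\end{lemm}
\begin{proof}
We have $|(m)_q|\le\kappa$ for all $m\in\Z$, and
\begin{align}
\p\cdot x^a\p^j&=q^ax^a\p^{j+1}+(a)_qx^{a-1}\p^j,\label{left}\\
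x^a\p^j\cdot x&=q^jx^{a+1}\p^j+(j)_qx^a\p^{j-1}.\label{right}
\end{align}
The first term of \eqref{left} defines $R$ times an invertible isometry, and the second an operator of norm at most $\kappa/r\le R/2$. So left multiplication by $\p$ is bounded, and is inverted by a Neumann series. By \eqref{right}, right multiplication by $x$ has norm at most $r+\kappa/R\le2r$. Right multiplication by $\p^j$ has norm $R^j$. This gives the bounds. On the dense subspace of operators of finite order these maps are the formal products, which proves (i).

The claim on products follows from (i). For the inverse, decrease $r$ and increase $R$ until $\|1-S\|_{2r,R}<1$, and sum the geometric series. These bounds are locally uniform in parameters, which proves (ii).

Each coefficient of $B_n[S]$ is obtained from finitely many coefficients of $S$ and $L_0$ by sums, products, $\theta^{\pm1}$ and $\p$. These operations are continuous on $\cO_r$. Now (iii) follows from (i) and the second expression for $X_n$, in which $S$ is multiplied on the right only by the fixed operator $L_0$.
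\end{proof}

From now on $t=(t_1,\dots,t_\nu)$ with $\nu$ arbitrary, and the other times are zero.

\begin{prop}\label{main}
Let $N\ge1$. The formal solution of \eqref{ext} converges for all holomorphic data if and only if $|q|=1$ and $q\ne1$.

In that case there are $r,\varepsilon>0$, depending on the data but not on $\nu$, such that all $u_j,\phi_i,\psi_i$ extend meromorphically to
$$\Omega=\{|x|<r\}\times\{|\tau|<\varepsilon\}\times\C^\nu.$$
There is a Fredholm determinant $\Delta$, holomorphic on $\Omega$ and equal to $1$ at $t=0$, such that $\Delta\phi_i$ and $\Delta\theta^{-1}(\psi_i)$ are holomorphic on $\Omega$ and
\begin{equation}\label{u0}
u_0=u_0|_{t=0}+\p_{t_1}\log\frac{\theta(\Delta)}{\Delta}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Necessity.} Take $L_0=\p$ and only one nonzero pair $\phi,\psi$. At $\tau=0$ we have $L=\p$ for all $t$, and
$$u_{1,\tau}=\res[\phi\p^{-1}\psi,\p]=\phi\,\theta^{-1}\p^*(\psi)-\p(\phi)\,\theta^{-1}(\psi).$$
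Restrict to $x=\tau=0$ and to the $t_n$-axis, $n\ge2$. The data $(\phi^0,\psi^0)=(\frac1{1-x},1)$ and $(1,\frac1{1-x})$ give, respectively,
\begin{equation}\label{div}
-\sum_{j\ge0}\frac{(nj+1)_q!}{j!}\,t_n^j,\qquad
\sum_{j\ge0}\frac{(nj+1)_{1/q}!}{(-q)^{nj+1}j!}\,(-t_n)^j.
\end{equation}
The first series diverges if $|q|>1$ or $q=1$, and the second if $|q|<1$.

\emph{Local existence.} Let $|q|=1$, $q\ne1$. For small $r$ and large $R$, Lemma \ref{bounded} shows that
\begin{equation}\label{sato}
S_\tau=X_k(S)+MS,\qquad S|_{\tau=0}=1,
\end{equation}
with $M$ formed from $\phi_i^0,\psi_i^0$, is a holomorphic ordinary differential equation in $1+\cS_-$. It has a local holomorphic solution. The operator $\Lambda=SL_0S^{-1}$ satisfies \eqref{ext-tau}, so $\Lambda=L|_{t=0}$. By Lemma \ref{bounded}(ii) we may change $r,R$, keeping $rR\ge2\kappa$, so that $\Lambda\in\cS_{2r,R}$ and $\phi_i^0,\psi_i^0\in\cO_{2r}$ are holomorphic for $|\tau|<\varepsilon$.

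Let $W$ be the formal solution of the compatible equations $W_{t_n}=-(L^n)_-W$ with $W|_{t=0}=1$. Then $L=W\Lambda W^{-1}$, so
$$W_{t_n}=B_nW-W\Lambda^n.$$
By Lemma \ref{bounded}(iii), with $\Lambda$ in place of $L_0$, these are holomorphic differential equations in $1+\cS_-$. Solving them successively in $t_1,\dots,t_\nu$ shows that $W$ is holomorphic near $(\tau,t)=0$. Since $B_n$ and $B_n^*$ act boundedly on $\cO_r$, the same holds for $\phi_i$ and $\psi_i$.

\emph{Linear equations for the solution.} Let $\cR$ be right multiplication by $\Lambda$, and put $\xi(z)=\sum t_nz^n$, $G=e^{\xi(\cR)}$ and $\hat W=G(W)$. Then $\hat W_{t_n}=B_n\hat W$ and $\hat W|_{t=0}=1$. Left multiplication by $B_n$ preserves $\cS_+$, so $\hat W\in\cS_+$. The coefficient of $\p^0$ in $\hat W\phi_i^0$ has the same evolution and initial value as $\phi_i$, and so equals $\phi_i$. By \eqref{adj},
$$(\p^{-1}\psi_i\hat W)_{t_n}=(\p^{-1}\psi_iB_n)_+\hat W\in\cS_+.$$
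Thus $W$ and $Z_i=\p^{-1}\psi_iW\in\cS_-$ satisfy
\begin{equation}\label{lin}
G(W)_-=0,\qquad G(Z_i)_-=\p^{-1}\psi_i^0,\qquad \res Z_i=\theta^{-1}(\psi_i).
\end{equation}

\emph{Continuation.} Evaluate the coefficients at a point $x$ with $|x|<r$, and replace $\p$ by $z$. This maps $\cS$ into the Hilbert space $H=L^2(|z|=R)$. Right multiplication by $\p$ becomes multiplication by $z$. By \eqref{right}, right multiplication by $x$ becomes the operator
$$z^j\mapsto xq^jz^j+(j)_qz^{j-1},$$
of norm at most $2r$. Hence $\cR$, $G$ and right multiplication by $\phi_i^0$ become bounded operators on $H$, holomorphic on $\Omega$.

Let $\pr$ be the projection onto the closed span $H_-$ of the negative powers of $z$. Put $T=\pr G|_{H_-}$ and $A=\pr\cR|_{H_-}$. Since $\Lambda$ is monic of order one, $(1-\pr)\cR\pr$ is the rank one operator $s\mapsto(\res s)\cdot1$. The operator $\cR'=\cR-(1-\pr)\cR\pr$ preserves $H_-$ and restricts to $A$. Therefore, integrating over a large circle,
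$$T-e^{\xi(A)}=\frac1{2\pi i}\oint e^{\xi(\lambda)}\,\pr(\lambda-\cR)^{-1}(\cR-\cR')(\lambda-\cR')^{-1}\pr\,d\lambda,$$
which is holomorphic on $\Omega$ in trace norm. For a trace class holomorphic family $F$, both $\det(1+F)$ and $\det(1+F)(1+F)^{-1}$ extend holomorphically to the whole parameter domain \cite{Simon}. So
$$\Delta=\det\big(Te^{-\xi(A)}\big)$$
and $\Delta T^{-1}$ are holomorphic on $\Omega$, and $\Delta=1$ at $t=0$. Near the origin, \eqref{lin} gives
\begin{equation}\label{sol}
W=1-T^{-1}\pr G(1),\qquad Z_i=T^{-1}(\p^{-1}\psi_i^0).
\end{equation}
Thus $\Delta W$, $\Delta\phi_i$ and $\Delta\theta^{-1}(\psi_i)$ extend holomorphically to $\Omega$. Since $\Omega$ is invariant under $\theta$, the coefficients of $L=W\Lambda W^{-1}$ are meromorphic there.

Finally, $T_{t_1}=TA+\pr G(1-\pr)\cR\pr$, so
$$\p_{t_1}\log\Delta=\res\big(T^{-1}\pr G(1)\big)=-\res W.$$
The coefficient of $\p^0$ in $LW=W\Lambda$ now gives \eqref{u0}.
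\end{proof}

\begin{rem}
Formula \eqref{sol} does not involve $e_q(x)=\sum x^m/(m)_q!$. This series is undefined at the roots of unity $q\ne1$, and it diverges at the other points where (H) fails. Proposition \ref{main} covers all these values.
\end{rem}

\begin{eg}[The two $q$-KP equations with sources]
For $(n,k)=(2,3)$ and $(3,2)$, equation \eqref{zc} and the evolution of the sources form the systems $q$-KPSCS-I and $q$-KPSCS-II of \cite{LLZ}. The data $L_0=\p$, $\phi^0=1/(1-x)$, $\psi^0=1$ give meromorphic solutions of both for every $q\ne1$ on the unit circle. Their Taylor coefficients are Laurent polynomials in $q$, and the series at $q=1$ diverges by \eqref{div}. So these solutions have no uniform limit as $q\to1$ on any neighbourhood of the origin, although the data do not depend on $q$. In this sense they are solutions of the kind asked for in \cite{LPM}.
\end{eg}

\section{Reductions}

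The data of a reduction prescribe a power of $L$, and small divisors appear when its root is taken. We deal with this first.

Let $q\ne1$ and $y=\p^{-1}+(q-1)x$. Then $\p y=qy\p$. Give $x$ and $\p^{-1}$ degree one. The homogeneous operators of degree $m$ and order at most zero have the two bases $x^a\p^{a-m}$ and $y^a\p^{a-m}$, $0\le a\le m$. So a $q$-PDO of order $d$ has a unique expansion
$$P=\sum_{a\ge0}y^aP_{[a]}(\p),\qquad P_{[a]}(z)\in z^d\C[[z^{-1}]],$$
and
\begin{equation}\label{prod}
(PQ)_{[m]}(z)=\sum_{a+b=m}P_{[a]}(q^bz)\,Q_{[b]}(z).
\end{equation}
If $|q|=1$, the coefficients of $x^a=(q-1)^{-a}(y-\p^{-1})^a$ in the second basis have absolute sum at most $\kappa^a$. Those of $y^a$ in the first basis have absolute sum at most $5^a$, by \eqref{right}. In this case $P$ is therefore convergent exactly when $\sum_a y^az^{-d}P_{[a]}(z)$ is a convergent series in the commuting variables $y$ and $z^{-1}$.

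Call a monic $P$ of order $d$ \emph{normalized} if $P_{[0]}=z^d$. By \eqref{prod}, $P\mapsto P_{[0]}$ is a homomorphism to a commutative ring. So the Lax flows preserve normalization, and the powers of a dressed operator $S\p S^{-1}$, as used in \cite{LLZ}, are normalized. The homomorphism sends $x$ to $1/((1-q)z)$. Hence $\p^k+\sum_{j<k}v_j\p^j+M$, with $j\geq0$ in the sum, is normalized exactly when
\begin{equation}\label{norm}
v_{k-1}=-\sum_{j=0}^{k-2}h^{k-1-j}v_j-h^k\sum_{i=1}^N\phi_i\psi_i,\qquad h=(1-q)x.
\end{equation}
For $k=2$, $N=0$ this gives the usual $q$-KdV operator $\p^2+(q-1)xv_0\p+v_0$. For $q=1$ we take \eqref{norm}, that is $v_{k-1}=0$, as the definition.

Estimates like the next one go back to Hardy and Littlewood \cite{HL} for $c=1$; for other $c$ see \cite{DLPS,DV}. We include a proof which also covers roots of unity.

\begin{lemm}\label{small}
Let $|q|=|c|=1$ and $\inf_{m\ge1}|1-cq^m|^{1/m}>0$. Then there is $\gamma_1>0$ such that $\prod_{m=1}^a|1-cq^m|\ge\gamma_1^a$ for all $a\geq1$.
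\end{lemm}
\begin{proof}
Write $q=e^{2\pi i\alpha}$, $c=e^{2\pi i\beta}$ and $d_m=\dist(\beta+m\alpha,\Z)$. Since $4d_m\le|1-cq^m|\le2\pi d_m$, we have $d_m\ge\gamma^m$ for some $0<\gamma<1$, and it suffices to bound $\prod d_m$.

By Dirichlet's theorem there are coprime $l,p$ with $1\le p\le4a$ such that $\eta=p\alpha-l$ satisfies $|\eta|\le1/(4a)$. Split $1,\dots,a$ into classes modulo $p$. Each class has at most $5a/p$ elements. Number the classes $j=0,\dots,p-1$ by increasing $\dist(\beta+ml/p,\Z)$. This distance is at least $j/(2p)$ on class $j$, and $|m\alpha-ml/p|\le1/(4p)$. So $d_m\ge j/(4p)$ on class $j\geq1$. Together these classes contribute at least
$$\big(p!/(4p)^p\big)^{5a/p}\ge(4e)^{-5a}.$$

If class $0$ is nonempty, write it as $m_0+sp$, $0\le s<I$, with $1\le m_0\le p$. Choose $\delta\equiv\beta+m_0\alpha\pmod 1$ with $|\delta|=d_{m_0}\ge\gamma^p$, and put $\delta_s=\delta+s\eta$. Since $|\delta_s|\le3/4$, we have $d_{m_0+sp}\ge|\delta_s|/3$. Let $s_0$ minimize $|\delta_s|$. For $s\ne s_0$ we have $|s-s_0||\eta|\le2|\delta_s|$, and therefore
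$$|\delta|\le|\delta_s|+I|\eta|\le\frac{3I|\delta_s|}{|s-s_0|}.$$
It follows that
$$\prod_{s\ne s_0}d_{m_0+sp}\ge\Big(\frac{\gamma^p}{9I}\Big)^{I-1}s_0!\,(I-1-s_0)!\ge\Big(\frac{\gamma^p}{18e}\Big)^I\ge\frac{\gamma^{5a}}{(18e)^a}.$$
The remaining factor is at least $\gamma^a$.
\end{proof}

\begin{lemm}\label{interp}
Let $|q|=1$ satisfy {\rm(H$_k$)}, and put $\Pi_a(X)=\prod_{m=0}^a(X-q^m)$. There are a constant $C$ and polynomials $f_a$ of degree at most $2a+1$, whose coefficients have absolute sum at most $C^{a+1}$, such that
$$f_a(X^k)\equiv X\pmod{\Pi_a(X)}.$$
\end{lemm}
\begin{proof}
Let $c\ne1$ be a $k$-th root of unity. Since $1+X+\dots+X^{k-1}$ is the product of all such factors $1-cX$, Lemma \ref{small} applies to $c$ and to $c^{-1}$. In particular $F_0(X)=1/\Pi_a(cX)$ is holomorphic at $1,q,\dots,q^a$. Its Newton interpolation polynomial at these nodes, counted with multiplicity, is
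$$I_c(X)=\sum_{s=0}^ag_s\prod_{m=0}^{s-1}(X-q^m),$$
where $g_s$ is the divided difference of $F_0$ at $1,\dots,q^s$.

If $q$ is not a root of unity, then $g_s=\p^s(F_0)(1)/(s)_q!$, with $\p$ acting in $X$. The functions $F_s=\prod_{m=-s}^a(cX-q^m)^{-1}$ satisfy
$$F_s(qX)-F_s(X)=cX\,(q^{-a-s-1}-1)\,F_{s+1}(X).$$
Consequently
$$|g_s|=\Big|\binom{a+s}{s}_q\Big|\prod_{m=-s}^a|c-q^m|^{-1}.$$
By continuity this also holds at the roots of unity satisfying (H$_k$). The $q$-binomial coefficient is a polynomial in $q$ with nonnegative coefficients, so its modulus is at most $4^a$. By Lemma \ref{small}, the coefficients of $I_c$ thus have absolute sum at most $C_0^{a+1}$.

Put $E(X)=\prod_{c\ne1}\Pi_a(cX)I_c(X)$. Then $E\equiv1\pmod{\Pi_a}$. For $c\ne1$, the factor indexed by $c^{-1}$ shows that $E(cX)\equiv0\pmod{\Pi_a}$. The polynomial
$$\sum_{c^k=1}cX\,E(cX)$$
is therefore congruent to $X$. It is invariant under $X\mapsto cX$, so it has the form $f_a(X^k)$. Its degree in $X$ is at most $k(2a+1)$, and its coefficients obey the required bound.
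\end{proof}

\begin{lemm}\label{root}
Let $|q|=1$, $q\ne1$ satisfy {\rm(H$_k$)}. A convergent normalized $q$-PDO $K$ of order $k$ has a unique $k$-th root $L=\p+u_0+\cdots$, and $L$ is convergent.
\end{lemm}
\begin{proof}
The equation $L^k=K$ expresses $(1+\theta+\dots+\theta^{k-1})u_j$ through $K$ and $u_0,\dots,u_{j-1}$. By (H$_k$) it has a unique formal solution. Moreover $L_{[0]}=z$.

Let $\mu_a(P)$ be the lower triangular matrix with entries $P_{[i-j]}(q^jz)$, $0\le j\le i\le a$. By \eqref{prod}, $\mu_a$ is multiplicative. The matrix $z^{-1}\mu_a(L)$ has characteristic polynomial $\Pi_a$. The Cayley--Hamilton theorem and Lemma \ref{interp} give
\begin{equation}\label{CH}
z^{-1}\mu_a(L)=f_a\big(z^{-k}\mu_a(K)\big).
\end{equation}
The norm $\|\sum c_jz^{-j}\|=\sum|c_j|R^{-j}$ is invariant under $z\mapsto qz$. Choose $\rho,R>0$ with $C_1=\sum_a\rho^a\|z^{-k}K_{[a]}\|<\infty$; note that $C_1\ge1$. In the submultiplicative matrix norm $\max_j\sum_i\rho^{i-j}\|A_{ij}\|$, the matrix $z^{-k}\mu_a(K)$ has norm at most $C_1$. The $(a,0)$ entry of \eqref{CH} then gives
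$$\rho^a\|z^{-1}L_{[a]}\|\le C^{a+1}C_1^{2a+1}.$$
Hence $L$ is convergent.
\end{proof}

\subsection{The $n$-reduction}

The $n$-reduction of \cite{LLZ} is the $q$-Gelfand--Dickey hierarchy with sources,
\begin{equation}\label{GD}
P_\tau=[B_k+M,P],\qquad P(\phi_i)=\lambda_i\phi_i,\qquad P^*(\psi_i)=\lambda_i\psi_i.
\end{equation}
Here $P=\p^n+\sum_{j=0}^{n-1}v_j\p^j$, $B_k=(P^{k/n})_+$, and the $\lambda_i=\zeta_i^n\ne0$ are constants. We assume that $q$ is not a root of unity, so that a solution of either eigenvalue equation is determined by its first $n$ Taylor coefficients in $x$, which are free. \emph{Holomorphic data} consist of a normalized $P|_{\tau=0}$ with holomorphic coefficients, and of these $2nN$ Taylor coefficients as holomorphic functions of $\tau$.

By \eqref{adj}, there are differential operators $Q_i,\Gamma_i$ of order at most $n-1$ with
\begin{equation}\label{QG}
(P-\lambda_i)\phi_i=Q_i\p,\qquad \psi_i(P-\lambda_i)=\p\,\Gamma_i.
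\end{equation}
The first equation of \eqref{GD} becomes
\begin{equation}\label{GD2}
P_\tau=[B_k,P]+\sum_i(\phi_i\Gamma_i-Q_i\psi_i).
\end{equation}
The right side is a differential operator of order less than $n$. Each of its Taylor coefficients in $x$ is a polynomial in the source data and finitely many Taylor coefficients of the $v_j$. So there is a unique formal solution.

\begin{prop}\label{nred}
Let $N\ge1$, and let $q$ not be a root of unity. The formal solution of \eqref{GD} converges for all holomorphic data if and only if {\rm(H)} holds.
\end{prop}
\begin{proof}
Suppose that (H) fails. Then $|q|=1$ and $|(m)_q!|\le\kappa^{m-1}|(m)_q|$, so $e_q$ diverges. There are holomorphic data with $P=\p^n$ and $\phi_1=e_q(\zeta_1x)$ at $\tau=0$. This proves necessity.

Now assume (H), and at first $|q|\le1$. Then $\theta$ and $\p$ are bounded on $\cO_r$. Solving the eigenvalue equations may shrink the disc of convergence, so we solve them only at $\tau=0$ and include their solutions among the unknowns.

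\emph{The fundamental matrix.} Let $Y(x,\lambda,\tau)$ be the matrix whose columns are $(f,\p(f),\dots,\p^{n-1}(f))^T$ for formal solutions of $P(f)=\lambda f$, with $Y|_{x=0}=1$. Then $\p(Y)=UY$, where $U$ is the companion matrix of $P-\lambda$. Fix $\sigma>\max|\lambda_i|$, and let $\cA$ be the Banach algebra of series $\sum c_{ab}x^a\lambda^b$ with norm $\sum|c_{ab}|r^a\sigma^b$.

At $\tau=0$ the Taylor coefficients in $x$ satisfy $(m+1)_qY_{m+1}=\sum_{l\le m}U_{m-l}Y_l$. Put $b_m=\kappa^{-m}|(m)_q!|\,\|Y_m\|$. Since $|(j)_q|\le\kappa$,
$$\kappa b_{m+1}\le\sum_{l\le m}\|U_{m-l}\|\,b_l,$$
so $b_m$ grows at most geometrically. The same holds for $1/|(m)_q!|$, directly if $|q|<1$ and by Lemma \ref{small} if $|q|=1$. Hence $Y|_{\tau=0}\in GL_n(\cA)$ for small $r$.

\emph{The sources in terms of $Y$.} The function $\phi_i$ is the first entry of $Y|_{\lambda=\lambda_i}\,a_i(\tau)$, where the vector $a_i$ is given by the data. If $P(f)=\lambda f$, then \eqref{QG} gives
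\begin{equation}\label{conc}
\p(\Gamma_i(f))=(\lambda-\lambda_i)\psi_if.
\end{equation}
Let $\eta_i=(\eta_{i,0},\dots,\eta_{i,n-1})$ be the row of coefficients of $\Gamma_i$. By \eqref{conc} and \eqref{QG},
$$\eta_i=\eta_i|_{x=0}\,\big(Y|_{\lambda=\lambda_i}\big)^{-1},\qquad \psi_i=\theta(\eta_{i,n-1}).$$
Here $\eta_i|_{x=0}$ is a polynomial in the data and finitely many Taylor coefficients of $v=(v_0,\dots,v_{n-1})$. Thus $\phi_i,\psi_i$ and the coefficients of $\Gamma_i,Q_i$ are holomorphic $\cO_r$-valued functions of $\tau$ and $(v,Y)\in\cO_r^n\times GL_n(\cA)$.

\emph{The evolution of $Y$.} For $P(f)=\lambda f$, equations \eqref{QG} and \eqref{conc} give
$$(P-\lambda)\big(\phi_i\Gamma_i(f)\big)=(\lambda-\lambda_i)(Q_i\psi_i-\phi_i\Gamma_i)(f).$$
Since $(P-\lambda)(f_\tau)=-P_\tau(f)$, equation \eqref{GD2} shows that $P-\lambda$ annihilates $f_\tau-\mathcal V(f)$, where
$$\mathcal V=B_k+\sum_i\frac{\phi_i\Gamma_i}{\lambda-\lambda_i}.$$
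Put $d=\prod_i(\lambda-\lambda_i)$. Let row $l$ of the matrix $V$, $0\le l<n$, consist of the coefficients of the remainder of $d\,\p^l\mathcal V$ on right division by $P-\lambda$. Then $d\,Y_\tau-VY$ is $Y$ times a matrix independent of $x$, which is found by setting $x=0$. Hence
\begin{equation}\label{Y}
Y_\tau=D_1\cdots D_N\big(VY-Y\,V|_{x=0}\big),\qquad D_iF=\frac{F-F|_{\lambda=\lambda_i}}{\lambda-\lambda_i}.
\end{equation}
The $D_i$ are bounded on $\cA$. The entries of $V$ are polynomials in $\lambda$, built from $v$, the $\phi_i$ and the coefficients of $B_k,\Gamma_i$ by sums, products, $\theta$ and $\p$. It remains to control $B_k$.

\emph{The case $|q|<1$.} Write $B_k=\sum p_j\p^j$ with $p_k=1$. For $j=k-1,\dots,0$, the coefficient of $\p^{n+j}$ in $[B_k,P]$ vanishes. This expresses $(1-\theta^n)p_j$ through $v$ and $p_{j+1},\dots,p_k$ by the same four operations. The operator $1-\theta^n$ has a bounded inverse on the series in $\cO_r$ without constant term, and $p_j(0)$ is a polynomial in finitely many Taylor coefficients of $v$. So $p_j\in\cO_r$ is a holomorphic function of $v$. Therefore \eqref{GD2} and \eqref{Y} form a holomorphic ordinary differential equation for $(v,Y)$ in a Banach space, and its formal solution converges.

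\emph{The case $|q|=1$.} Condition (H) implies (H$_n$), so $L_0=P^{1/n}|_{\tau=0}$ is convergent by Lemma \ref{root}. Define $S$ formally by $S_\tau=(M-(P^{k/n})_-)S$ and $S|_{\tau=0}=1$. Then $(S^{-1}PS)_\tau=0$, so $P=B_n[S]$ and $B_k=B_k[S]$. By Lemma \ref{bounded}, for small $r$ and large $R$, equations \eqref{sato} and \eqref{Y} form a holomorphic ordinary differential equation for $(S,Y)$, with the sources expressed as above. Again the formal solution converges.

\emph{The case $|q|>1$.} The map $\p_q\mapsto\p_{1/q}$, $f(x)\mapsto f(-x/q)$ is an anti-isomorphism of the two algebras of pseudo-differential operators. It preserves monic operators and the parts $P_\pm$. It exchanges the two identities \eqref{QG}. So it turns \eqref{GD} into the same system for $1/q$, with $\phi_i$ and $\psi_i$ exchanged and $\tau$ reversed. The case $|q|<1$, which did not use normalization, now applies.
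\end{proof}

\begin{eg}[Equations of the first type]
The $q$-KdV and $q$-Boussinesq equations with sources of the first type are \eqref{GD} with $(n,k)=(2,3)$ and $(3,2)$. They are solvable for all holomorphic data whenever $|q|\ne1$, in particular for real $0<q<1$, and also for almost every $q$ on the unit circle.
\end{eg}

\subsection{The $k$-constrained hierarchy}

The second reduction concerns $K=\p^k+\sum_{j=0}^{k-1}v_j\p^j+M$, with $B_n=(K^{n/k})_+$:
\begin{equation}\label{ck}
K_{t_n}=[B_n,K],\qquad \phi_{i,t_n}=B_n(\phi_i),\qquad \psi_{i,t_n}=-B_n^*(\psi_i).
\end{equation}
The data are arbitrary holomorphic germs $v_0,\dots,v_{k-2},\phi_i,\psi_i$ at $x=0$, with $v_{k-1}$ given by \eqref{norm}. We say that flows are \emph{solvable} if, for all such data, $K$ has a monic $k$-th root and the formal solution converges.

\begin{prop}\label{kcon}
Let $N\ge1$. The following are equivalent.
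\begin{enumerate}
\item[(a)] Any finite set of the flows \eqref{ck} is simultaneously solvable.
\item[(b)] One flow $t_n$, with $n\ge2$ coprime to $k$, is solvable.
\item[(c)] $|q|=1$, $q\ne1$ and {\rm(H$_k$)} holds.
\end{enumerate}
For $N=0$, $k\ge2$ and $q\ne1$, both {\rm(a)} and {\rm(b)} are equivalent to {\rm(H$_k$)}. Under {\rm(c)}, for any $N\ge0$, each solution extends meromorphically to $\{|x|<r\}\times\C^\nu$, with $r>0$ independent of $\nu$.
\end{prop}
\begin{proof}
Assume (c). By Lemmas \ref{bounded} and \ref{root}, $L_0=K^{1/k}|_{t=0}$ is convergent. Apply Proposition \ref{main} and put $\tau=0$. The operator $E=(L^k)_--M$ satisfies $E_{t_n}=[B_n,E]_-$ and vanishes at $t=0$. So $E=0$, and $K=L^k$ solves \eqref{ck}. This proves (a) and the meromorphic extension. If $N=0$ and $|q|<1$, the proof of Proposition \ref{nred} shows that all flows are holomorphic differential equations in $\cO_r^k$, which gives (a). The anti-isomorphism used there gives (a) for $N=0$ and $|q|>1$.

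Clearly (a) implies (b). Assume (b). If $N\ge1$, take $K=\p^k$ and let the only nonzero source be $\phi_1=1/(1-x)$ or $\psi_1=1/(1-x)$. As in \eqref{div}, one of these two solutions diverges unless $|q|=1$ and $q\ne1$.

It remains to derive (H$_k$) from (b) when $|q|=1$, $q\ne1$, $k\ge2$ and $N\ge0$. Take zero sources and the normalized operators
$$K=\p^k+\epsilon V,\qquad V=\frac1{1-x}\big((q-1)x\p^{k-1}+\p^{k-2}\big),\qquad \epsilon\in\C.$$
The root must have $u_0=\epsilon(q-1)\sum_{m\ge1}x^m/(k)_{q^m}$, so no $(k)_{q^m}$ vanishes. Suppose that (H$_k$) fails. Then $q$ is not a root of unity, and along some sequence $m\to\infty$,
\begin{equation}\label{seq}
|(k)_{q^m}|^{1/m}\to0,\qquad q^m\to c,\qquad c^k=1,\quad c\ne1.
\end{equation}

The operator $B_n$ is a polynomial in $\epsilon$. Let $\dot B=\sum_{j<n}p_j\p^j$ be its linear term. The coefficient of $\p^{n-1}$ in $B_n$ is $(1+\theta+\dots+\theta^{n-1})u_0$, so
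\begin{equation}\label{top}
p_{n-1}=(q-1)\sum_{m\ge1}\frac{(n)_{q^m}}{(k)_{q^m}}\,x^m.
\end{equation}
By (b), $[B_n,K]$ has convergent coefficients for every $\epsilon$. By interpolation in $\epsilon$, so does its linear term $[\p^n,V]+[\dot B,\p^k]$. Hence so do $[\dot B,\p^k]$ and $[\dot B,\p^{kn}]$. Applying the last operator to $x^l$, $0\le l<n$, shows that $\p^{kn}(\dot B(x^l))$ converges.

Let $m$ run through \eqref{seq}, and let $b_j$ be the coefficient of $x^{m-n+1+j}$ in $p_j$. The coefficient of $x^{m-n+1+l}$ in $\dot B(x^l)$ is
\begin{equation}\label{tri}
\sum_{j\le l}\frac{(l)_q!}{(l-j)_q!}\,b_j.
\end{equation}
The operator $\p^{kn}$ multiplies it by $kn$ factors $(m+s)_q$, with $s$ independent of $m$. These tend to $(cq^s-1)/(q-1)\ne0$. So the sums \eqref{tri} are $O(C^m)$, and by triangularity $b_{n-1}=O(C^m)$. But $(n)_{q^m}\to(n)_c\ne0$, because $n$ is coprime to $k$. This contradicts \eqref{seq} and \eqref{top}.
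\end{proof}

\begin{eg}[Equations of the second type at roots of unity]
A root of unity of order $p>1$ satisfies (H$_k$) exactly when $p$ is coprime to $k$. So the $q$-Yajima--Oikawa equation, $(n,k)=(3,2)$, is solvable exactly for odd $p$. The $q$-Boussinesq equation with sources of the second type, $(n,k)=(2,3)$, is solvable exactly when $3\nmid p$.
\end{eg}

\begin{eg}[Solvability when $e_q$ diverges]
Let $p_1=3$, $p_{j+1}=3^{p_j^2}$, $\alpha=\sum1/p_j$ and $q=e^{2\pi i\alpha}$. The partial sums are $l_j/p_j$ with $l_j\equiv1\pmod3$, and $0<\alpha-l_j/p_j<2/p_{j+1}$. For $m=p_j/3$, the number $m\alpha$ is within $p_j/p_{j+1}$ of $\frac13+\Z$. So (H$_3$) and (H) fail, and $e_q$ diverges.

Given $m\ge1$, take the least $j$ with $m\le p_{j+1}/(8p_j)$. Since $p_j$ is odd, $\dist(m\alpha,\frac12+\Z)\ge1/(4p_j)$. Minimality and $p_{j-1}^2\le p_j$ give $p_j\le64m^2$. Thus $|1+q^m|\ge1/(64m^2)$, and (H$_2$) holds.

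For this $q$, all holomorphic data of the $q$-KdV and $q$-Yajima--Oikawa equations give solutions meromorphic for all complex times. The $q$-Boussinesq equation and the equations of the first type have divergent solutions.
\end{eg}

\section{Conclusions}

The extended $q$-KP hierarchy of \cite{LLZ} can be integrated from arbitrary holomorphic data exactly when $q$ lies on the unit circle and differs from $1$. Its solutions are then meromorphic in all the KP times. Away from roots of unity, its $n$-reduction is solvable exactly under (H). Its $k$-constrained hierarchy requires $|q|=1$, $q\ne1$ and the strictly weaker arithmetic condition (H$_k$), which also decides solvability of the $q$-Gelfand--Dickey hierarchy without sources.

The results are local in $\tau$, and in $x$ near the fixed point of the $q$-shift. For the excluded values of $q$, special data can still give convergent solutions, as the $q$-Wronskians of \cite{LPM} show. We have not characterized those data.

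\end{document}
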